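\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\emph}[1]{\textit{\textbf{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\bigskip}
\newcommand{\val}{\mathrm{val}}

\title{Summing Floating-Point Numbers in\\ Logarithmic Time and Linear Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodrich and Eldawy showed that a faithfully rounded sum of $n$ floating-point numbers can be computed in $O(\log n)$ time and $O(n\log n)$ work on an EREW PRAM. Their algorithm sorts the exponents. We show that sorting can be avoided: a Monte Carlo algorithm computes the correctly rounded sum in $O(\log n)$ time and $O(n)$ work on an EREW PRAM, with polynomially small error probability. Both bounds are optimal and hold for every input, however ill-conditioned. The result extends to mantissas of any length, with work linear in the size of the input.

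We also give a deterministic algorithm for faithful rounding that takes $O(\log n)$ time and $O(n\log\log C)$ work, where $C$ is the condition number; the earlier work bound was $O(n\log C)$. Finally, we give a randomized external-memory algorithm that costs a constant number of scans, for any range of exponents.
\end{abstract}

\section{Introduction}

A (base-2) \emph{floating-point number} of precision $t$ is a number
\[
x=M\cdot 2^E,
\]
where the \emph{mantissa} $M$ and the \emph{exponent} $E$ are integers and $|M|<2^t$. Given such numbers $X=(x_1,\ldots,x_n)$, not necessarily normalized, we want a normalized floating-point number of precision $t$ that represents the exact sum
\[
S=\sum_{i=1}^n x_i .
\]
The output is \emph{faithfully rounded} if it equals $S$ when $S$ is representable and is one of the two floating-point neighbors of $S$ otherwise. It is \emph{correctly rounded} if it is the value assigned to $S$ by a prescribed IEEE 754 rounding mode, which is a stronger requirement. What makes the problem hard is cancellation, and the usual measure of cancellation is the \emph{condition number}
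\[
C(X)=\frac{\sum_{i=1}^n |x_i|}{|S|},
\]
which we take to be infinite when $S=0$.

We use the exclusive-read/exclusive-write (EREW) PRAM~\cite{jaja} with $w$-bit words and the usual unit-time instructions: addition, subtraction, multiplication, integer division, shifts, comparisons, bitwise operations and, for randomized algorithms, drawing a random word. As is customary when fusion trees are used~\cite{fw}, a fixed number of constants that depend only on $w$ are available. An exponent has $O(w)$ bits, and the precision $t$ is arbitrary. We measure the input size by
\[
N=n\lceil t/w\rceil
\]
and assume $w\ge\log N$. Logarithms are base 2, and in complexity bounds they are at least 1. When a number fits in $O(1)$ words we have $N=\Theta(n)$, and this is the case to which the earlier bounds quoted below refer.

Our approach rests on the observation that the exact sum is not needed. It is enough to learn roughly where its leading digit lies. We find that place by a search that asks only whether certain groups of summands cancel, and such questions can be answered by fingerprints. The obstacle is that summands with different exponents can cancel through long chains of carries. The obvious fingerprint that respects carries, the sum modulo a prime, needs a modular exponentiation or a lookup in a large shared table for each summand. The first costs too much work and the second needs concurrent reads. We get around this by cutting the exponent range into segments of logarithmic length and resolving all carries between segments after sorting only a $1/\log N$ fraction of the data.

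\subsection{Previous Related Results}

The closest work is that of Goodrich and Eldawy~\cite{ge}. Their main theorem computes a faithfully rounded sum deterministically in $O(\log n)$ time and $O(n\log n)$ work on an EREW PRAM. They also give an algorithm with time $O(\log^2 n\,\log\log\log C(X))$ and work $O(n\log C(X))$. In external memory they use $O(\mathrm{sort}(n))$ I/Os in general, and $O(\mathrm{scan}(n))$ I/Os if an exact accumulator for the sum fits in internal memory. They argue that $n\log n$ work is optimal for algebraic computation trees, by a reduction from set equality and a theorem of Ben-Or~\cite{benor}. That argument does not apply to a randomized machine that operates on words.\footnote{It needs care even for algebraic trees, because Ben-Or's theorem is about real inputs while exponents are integers. Two multisets of $n$ integers of magnitude at most $A$ can be compared with $O(n)$ algebraic operations: evaluate $\prod(z-c_i)$ and $\prod(z-d_i)$ at an integer $z>1+2(1+A)^n$ obtained by repeated squaring. The reduction does give a lower bound for algorithms that only compare exponents.}

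Sequential algorithms for accurate summation include those of Demmel and Hida~\cite{dh}, Rump, Ogita and Oishi~\cite{roo}, Zhu and Hayes~\cite{zh}, and Neal~\cite{neal}. Lef\`evre~\cite{lefevre} gives a correctly rounded algorithm for arbitrary precision. Blanton, Goodrich and Yuan~\cite{bgy} adapt superaccumulators to secure computation, at a cost that grows with the exponent range. Chiang~\cite{chiang} shows that correctly rounded summation is in uniform $\mathsf{TC}^0$, without aiming at a small work bound.

We know of no published improvement to the work bound of~\cite{ge}, but some improvements follow from known tools, and these are the right baseline. Summation reduces to grouping digits by position (see Lemmas~\ref{lem:sorted} and~\ref{lem:round}). Parallel hashing~\cite{mv} and randomized integer sorting~\cite{rr} therefore give linear expected work if concurrent writes are allowed. On the EREW PRAM, the sorting algorithm of Han and Shen~\cite{hs} gives $O(\log n)$ time and $O(n\sqrt{\log n})$ work. No linear-work bound for such sorting is known on that machine for general $w$, even when the keys have $O(\log n)$ bits.

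We use several ideas from elsewhere. The choice of segment boundaries is an instance of the shifting strategy of Hochbaum and Maass~\cite{hm}. Polynomial fingerprints of multisets go back to Lipton and to Blum and Kannan~\cite{bk}; we use a weighted, logarithmic-derivative form, as in Hab\"ock~\cite{habock}, with a random modulus as in Karp and Rabin~\cite{kr}. Splitters are chosen by sampling, as in Floyd and Rivest~\cite{fr}. The one-step carry in Lemma~\ref{lem:sorted} is of the kind used in~\cite{ge,bgy}, and settling a close rounding decision by a second sign computation appears in~\cite{lefevre}.

\subsection{Our Results}

We prove the following bounds, in which $c$ is any constant.
\begin{itemize}
\item The correctly rounded sum can be computed in $O(\log N)$ time and $O(N)$ work on an EREW PRAM, with error probability at most $N^{-c}$ (Theorem~\ref{thm:main}). The resource bounds hold in every execution, and both are optimal.
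\item A faithfully rounded sum can be computed deterministically on an EREW PRAM in $O(\log N)$ time and $O(N\min\{\log N,\log\log C(X)\})$ work. The work is $O(N)$ whenever $\log C(X)\le w\,2^{\sqrt{\log N}}$ (Theorem~\ref{thm:det}). This one algorithm matches or improves both PRAM bounds of~\cite{ge} on every input.
\item The correctly rounded sum can be computed cache-obliviously with $O(\mathrm{scan}(N))$ I/Os and error probability at most $N^{-c}$, even if internal memory holds only a constant number of blocks (Theorem~\ref{thm:io}).
\end{itemize}
We do not obtain linear work on all inputs with zero error on the EREW PRAM. Section~\ref{sec:conclusion} explains what such a result would imply.

\section{Our Number Representations}
\label{sec:rep}

We fix a radix $R=2^b$ with $b=c_0w$, for an integer constant $c_0$. A \emph{term} is a pair $(a,j)$ of integers, where the \emph{digit} $a$ satisfies $|a|\le R$ and the \emph{position} $j$ has $O(w)$ bits. Its value is $aR^j$. We represent a number by an unordered list $Y$ of terms, in which positions may repeat, and we write $\val(Y)$ for the sum of their values. The \emph{column sum} $s_j$ is the sum of the digits at position $j$. Every list that we form has $O(N)$ terms, so we may choose $c_0$ such that
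\begin{equation}\label{eq:short}
R\ge 64\qquad\mbox{and every list has at most $R/16$ terms.}
\end{equation}
Arithmetic on $O(w)$-bit integers takes constant time. We also use without comment that prefix sums (segmented or not), compaction, broadcasting, multiword addition, and summing the columns of a table all take $O(\log m)$ time and $O(m)$ work on data of size $m$~\cite{jaja}. Cole's algorithm~\cite{cole} sorts $m$ keys on an EREW PRAM in $O(\log m)$ time and $O(m\log m)$ work.

Let $\tau=\lceil t/b\rceil$. An input number can be written as
\[
M2^E=\bigl(M2^{E\bmod b}\bigr)R^{\lfloor E/b\rfloor},
\]
and the first factor has magnitude less than $R^{\tau+1}$. Hence the number splits into $\tau+1$ terms at consecutive positions, whose nonzero digits all have the sign of $M$. Splitting all inputs gives the \emph{input list}, which has $n(\tau+1)=\Theta(N)$ terms and value $S$. This takes $O(\log N)$ time and $O(N)$ work.

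Call an integer $h$ a \emph{leading position} of a number $S\ne0$ if
\[
R^{h-1}\le |S|\le R^{h+2}.
\]
The \emph{leading-position problem} for a list $Y$ is to decide whether $\val(Y)=0$ and, if not, to find its sign and a leading position. We first show that this problem is easy once the column sums are known.

\begin{lemma}\label{lem:dom}
Let $Q\ge16$, and let $V_J$, for $J\in\mathbb{Z}$, be integers with $|V_J|\le 3Q/4$, finitely many of them nonzero. If $H$ is the largest index with $V_H\ne0$, then $\sum_J V_JQ^J=\theta V_HQ^H$ for some $\theta\in[1/5,9/5]$.
\end{lemma}
\begin{proof}
The indices below $H$ contribute at most $(3Q/4)\,Q^H/(Q-1)\le(4/5)Q^H$ in magnitude, and $|V_H|\ge1$.
\end{proof}

\begin{lemma}\label{lem:sorted}
Suppose that a sorted array of length $O(m)$ lists the column sums of $Y$ with their positions, possibly omitting zero sums. In $O(\log m)$ time and $O(m)$ work we can decide whether $T=\val(Y)$ is zero and, if not, find its sign and an integer $h$ with
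\[
R^h/5\le|T|\le 2R^{h+1}.
\]
This $h$ is a leading position of every $S$ with $1/9\le S/T\le9$.
\end{lemma}
\begin{proof}
Write $s_j=\kappa_jR+\rho_j$, where $\kappa_j$ is an integer nearest to $s_j/R$. Then $|\rho_j|\le R/2$, and $|\kappa_j|\le R/16$ by~(\ref{eq:short}). The integers $d_j=\rho_j+\kappa_{j-1}$ satisfy $|d_j|\le 9R/16$ and $T=\sum_jd_jR^j$, and each is computed from adjacent array entries. If they all vanish, then $T=0$. Otherwise let $h$ be the largest position with $d_h\ne0$, and apply Lemma~\ref{lem:dom} with $Q=R$. For the last claim, $R^h/45\le|S|\le18R^{h+1}$ and $R\ge64$.
\end{proof}

The next lemma reduces rounding to the leading-position problem. Terms far above the leading position cancel, and we can dispose of them by modular arithmetic without seeing how they cancel.

\begin{lemma}\label{lem:round}
Given a leading position $h$ of $S\neq 0$, we can compute a faithful rounding of $S$ deterministically in $O(\log N)$ time and $O(N)$ work. We can compute the correct rounding within the same bounds, plus the cost of finding the sign (possibly zero) of the value of one list of $\Theta(N)$ terms.
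\end{lemma}
\begin{proof}
Let $g=h-\tau-2$, and let $A$ be the total value of the input terms at positions $g-1$ and above. Every other term has magnitude at most $R^{g-1}$, so $|S-A|\le R^g/16$ by~(\ref{eq:short}). In particular, $|A|<R^{h+3}/2$. Let $W$ be the total value of the terms at the $\tau+6$ positions $g-1,\ldots,h+2$. Since $A-W$ is an integer multiple of $R^{h+3}$, the number $A$ is the residue of $W$ modulo $R^{h+3}$ of least magnitude.

To compute $W$, give each input number its own row in an $n\times(\tau+6)$ table of zeros, copy its digits at these positions into that row, sum the columns, and propagate the carries. The table has $O(N)$ entries, so we obtain $A$ within the stated bounds.

Let $y$ be a multiple of $R^g$ nearest to $A$. Then $S$ lies in the open interval $I=(y-R^g,\,y+R^g)$. Call a number $M2^E$ with integers $E$ and $|M|<2^{t+1}$ a \emph{breakpoint}. All floating-point numbers of precision $t$, and all midpoints between consecutive ones, are breakpoints. Thus every rounding mode is constant on an open interval without breakpoints. (This remains true with overflow and gradual underflow.) We have $|S|\ge R^{\tau+1}R^g\ge2^{t+6}R^g$, so every point of $I$ has magnitude greater than $2^{t+1}R^g$. A breakpoint of that magnitude is a multiple of $R^g$. Hence $I$ contains no breakpoint other than, possibly, $y$.

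If $y$ is a floating-point number, it is therefore a faithful rounding of $S$. If it is not, then $y$ and $S$ have the same two floating-point neighbors. In both cases, rounding $y$ gives a faithful rounding of $S$.

For correct rounding, append the $O(\tau)$ terms of $-y$ to the input list and find the sign $\eta\in\{-1,0,1\}$ of its value $S-y$. The numbers $S$ and $y+\eta R^g/2$ are either equal or lie in the same component of $I\setminus\{y\}$. We round the latter, which has $O(\tau)$ digits.
\end{proof}

\section{Our Linear-Work PRAM Algorithm}
\label{sec:pram}

We now solve the leading-position problem for a list of $m=\Theta(N)$ terms. Fix a constant $c\ge 1$. We may assume that $m$ exceeds a suitable constant, since otherwise we can sort and use Lemma~\ref{lem:sorted}. Put
\[
L=\lceil\log m\rceil,\qquad Q=R^L,\qquad P=\lceil m/L\rceil .
\]
We draw an integer from a range of size $m^{O(1)}$ by reducing a random $O(\log m)$-bit integer. The deviation from uniformity can be made smaller than any fixed inverse power of $m$, and we absorb it into the failure probabilities.

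\subsection{Removing Carries Between Segments}

\emph{Segment} $J$ consists of the positions $JL,\ldots,JL+L-1$. A term at position $JL+o$, with $0\le o<L$, has \emph{segment index} $J$ and \emph{offset} $o$. The \emph{segment value} $V_J$ of a list is the sum of $aR^o$ over its terms in segment $J$. Thus the value of the list is $\sum_JV_JQ^J$.

\begin{lemma}\label{lem:carry}
Given a list $Y$ of $m$ terms, we can compute, deterministically in $O(\log m)$ time and $O(m)$ work, an integer $\delta$ and a list $Y'$ of at most $2m$ terms such that $\val(Y)=R^\delta\val(Y')$ and all segment values of $Y'$ satisfy $|V_J|\le3Q/4$.
\end{lemma}
\begin{proof}
Divide the terms among $P$ processors. Each processor counts the positions of its terms modulo $L$ in a private array of $L$ counters. Summing the columns of this $P\times L$ table reveals a residue class that contains at most $m/L$ terms. Subtract a common $\delta\in[0,L)$ from all positions so that this class becomes $L-1$.

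Now at most $m/L$ terms have offset $L-1$. Sort them, which takes $O(\log m)$ time and $O(m)$ work, and compute their column sums. Write the column sum at position $JL+L-1$ as $\kappa R+\rho$, with $|\rho|\le R/2$ and $|\kappa|\le R/16$. Replace the terms at that position by the two terms
\[
(\rho,\ JL+L-1)\qquad\mbox{and}\qquad(\kappa,\ (J+1)L).
\]
Doing this at every occupied position of offset $L-1$ preserves the value and adds at most $m/L$ terms.

A segment value now has three contributions. The term at offset $L-1$ contributes at most $Q/2$ in magnitude. The original terms at lower offsets contribute at most $(R/16)\cdot R\cdot R^{L-2}=Q/16$. The carry from the segment below contributes at most $R/16\le Q/16$.
\end{proof}

By Lemma~\ref{lem:dom}, the value of $Y'$ is zero only if every $V_J$ is zero. Otherwise the highest segment with $V_J\ne0$ determines the value up to a constant factor. It remains to find that segment.

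\subsection{Fingerprinting Segments}

Let $Z$ be a sublist of $Y'$, and let its $i$th term have digit $a_i$, segment index $J_i$ and offset $o_i$. Define the integer polynomials
\[
\Psi_Z(z)=\prod_{i}(z-J_i),\qquad
\Phi_Z(z)=\sum_i a_iR^{o_i}\prod_{i'\ne i}(z-J_{i'}).
\]
The empty list has $(\Phi,\Psi)=(0,1)$, and a single term has $(\Phi,\Psi)=(aR^o,\,z-J)$. For disjoint sublists,
\begin{equation}\label{eq:combine}
\Phi_{Z\cup Z'}=\Phi_Z\Psi_{Z'}+\Phi_{Z'}\Psi_Z,\qquad
\Psi_{Z\cup Z'}=\Psi_Z\Psi_{Z'} .
\end{equation}
The \emph{fingerprint} of $Z$ is $\Phi_Z(r)\bmod q$. Here $r$ is uniform in $\{1,\ldots,m^{\lceil c\rceil+1}\}$, and $q$ is drawn independently according to the following lemma. We need two cases because $w$ may be much larger than $\log m$.

\begin{lemma}\label{lem:modulus}
For every constant $\gamma$, we can draw an integer $q\ge2$ of $O(w)$ bits, in $O(\log m)$ time and $O(m)$ work, so that any fixed integer $F$ with $1\le|F|\le2^{\gamma mw}$ is divisible by $q$ with probability $O(m^{-c})$.
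\end{lemma}
\begin{proof}
Let $\omega\le\gamma mw$ be the number of distinct prime factors of $F$.

Case 1: $w\le m^2$. Let $U=2^{\lceil(c+4)\log m\rceil}$, and let $\beta$ be a large constant. Draw $\lceil\beta\log^2m\rceil$ independent candidates from $(U,2U]$. Apply $\lceil\beta\log m\rceil$ independent Miller--Rabin tests to each, with one processor per test. A test takes $O(\log m)$ time, always accepts a prime, and rejects a composite with probability at least $1/2$~\cite{rabin}. The total work is $O(\log^4m)$. Let $q$ be the first candidate that passes all its tests, or $2$ if there is none.

A candidate is prime with probability $\Omega(1/\log m)$. So, except with probability $O(m^{-c})$, some candidate is prime and no composite passes. The probability that some candidate is a prime factor of $F$ is $O(\omega\log^2m/U)=O(m^{-c})$, since $\omega\le\gamma m^3$.

Case 2: $w>m^2$. Draw $q$ uniformly from $(2^w,2^{w+1}]$. By Rankin's trick, the number of positive divisors of $F$ that are at most $2^{w+1}$ is bounded by
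\[
\sum_{d\mid F}\Bigl(\frac{2^{w+1}}{d}\Bigr)^{1/2}
\le 2^{(w+1)/2}\prod_{p\mid F}\bigl(1-p^{-1/2}\bigr)^{-1}
\le 2^{(w+1)/2}\exp\Bigl(2\sum_{i=1}^{\omega}i^{-1/2}\Bigr)
\le 2^{(w+1)/2}e^{4\sqrt\omega}.
\]
The product is over primes, and we used $(1-x)^{-1}\le e^{2x}$ for $0\le x\le 2^{-1/2}$. Since $\omega\le\gamma w^{3/2}$, the probability that $q$ divides $F$ is at most $2^{-w/2+O(w^{3/4})}=O(m^{-c})$.
\end{proof}

\begin{lemma}\label{lem:finger}
Let $Z$ consist of all terms of $Y'$ in a fixed set of segments. If these segments all have value zero, then the fingerprint of $Z$ is zero. Otherwise it is nonzero with probability $1-O(m^{-c})$.
\end{lemma}
\begin{proof}
As rational functions,
\[
\frac{\Phi_Z(z)}{\Psi_Z(z)}=\sum_i\frac{a_iR^{o_i}}{z-J_i}=\sum_J\frac{V_J}{z-J},
\]
where the last sum is over the given segments. The functions $1/(z-J)$ are linearly independent, so $\Phi_Z$ is the zero polynomial exactly when all these $V_J$ vanish. If it is nonzero, it has fewer than $2m$ roots, and $\Phi_Z(r)\ne0$ with probability $1-O(m^{-c})$. Moreover,
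\[
|\Phi_Z(r)|\le 2m\cdot R^L\cdot\bigl(2^{O(w)}\bigr)^{2m}=2^{O(mw)},
\]
so Lemma~\ref{lem:modulus} applies to $F=\Phi_Z(r)$.
\end{proof}

Only the $L$ powers $R^0,\ldots,R^{L-1}$ occur in a fingerprint. Each of $P$ processors can therefore afford its own table of them, and no concurrent reads are needed.

\subsection{Finding the Leading Position}

Combining fingerprints across processors takes logarithmic time, so we can afford only a constant number of search rounds. Each round must then split the list many ways, at constant cost per term. For this we use the fusion nodes of Fredman and Willard~\cite{fw}: a set of $k=O(w^{1/6})$ keys of $O(w)$ bits can be preprocessed sequentially in $O(k^4)$ time so that the rank of any query key is found in $O(1)$ time. Let
\[
k=\lfloor(\log m)^{1/6}\rfloor,\qquad d=\lceil4(c+1)\ln m\rceil .
\]
The algorithm is as follows.

\begin{enumerate}
\item Compute $Y'$ and $\delta$ by Lemma~\ref{lem:carry}, and let the \emph{active list} be $Y'$. This takes $O(\log m)$ time and $O(m)$ work.

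\item Perform the following round six times, with fresh random choices each time. Let $\mu\le2m$ be the size of the active list at the start of the round.
\begin{enumerate}
\item Sample $kd$ active terms uniformly with replacement. (To keep reads exclusive, sort the sampled indices and read each distinct one once.) Sort their segment indices, and take those of ranks $d,2d,\ldots,kd$ as \emph{splitters}. The distinct splitters divide the active terms into at most $2k+1$ ordered \emph{classes}: a \emph{singleton class} for each splitter, and an \emph{open class} for each open interval between consecutive splitters or beyond the extreme ones. The sample has polylogarithmic size, so this step takes $O(\log m)$ time and $O(m)$ work.

\item Draw $r$ and $q$. Broadcast them and the splitters to $P$ processors, and give each processor $O(L)$ active terms. Each processor builds a private fusion node on the splitters, a private table of $R^o\bmod q$ for $0\le o<L$, and a private pair $(0,1)$ for each class. For each of its terms, it finds the class and updates the pair of that class by~(\ref{eq:combine}), evaluated at $r$ modulo $q$. The private computation takes $O(k^4+L)=O(\log m)$ time per processor. The whole step takes $O(\log m)$ time and $O(m)$ work.

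\item For each class, combine its $P$ pairs by~(\ref{eq:combine}) along a binary tree. This gives the fingerprints of all classes in $O(\log m)$ time and $O(kP)=O(m)$ work.

\item If all fingerprints are zero, report that the value is zero and stop. Otherwise compact the highest class with a nonzero fingerprint into the new active list. If it is a singleton class, go to Step~3. If it is an open class with more than $2\mu/k$ terms, stop with an arbitrary answer.
\end{enumerate}

\item Compute the column sums of the active list in order of position. If the list is a singleton class, it occupies $L$ consecutive positions, and we use a $P\times L$ table with one row per processor. Otherwise it has at most $2m(2/k)^6=O(m/\log m)$ terms, and we sort it. Either way, this takes $O(\log m)$ time and $O(m)$ work.

\item Apply Lemma~\ref{lem:sorted} to the active list, obtaining a sign and an integer $h$. Report that sign and the position $h+\delta$.
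\end{enumerate}

Together with Lemma~\ref{lem:round}, this algorithm yields our main result.

\begin{theorem}\label{thm:main}
For every constant $c$, there is a randomized EREW PRAM algorithm that, given floating-point numbers of any precision occupying $N$ words in total, computes their correctly rounded sum with probability at least $1-N^{-c}$. It always takes $O(\log N)$ time and $O(N)$ work, that is, $O(N/\log N)$ processors suffice. Both bounds are optimal for algorithms with error probability at most $1/3$, even if only faithful rounding is required.
\end{theorem}
\begin{proof}
The resource bounds were established step by step and do not depend on the random choices. The parallel steps are regular operations on arrays, so they can be scheduled on $O(N/\log N)$ processors in the usual way. We show that the leading-position algorithm errs with probability $O(m^{-c})$.

If $\val(Y')=0$, then every segment value is zero by Lemmas~\ref{lem:dom} and~\ref{lem:carry}. All fingerprints in the first round vanish, and the answer is correct.

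Otherwise, let $H$ be the highest segment with $V_H\ne0$. The active list always consists of whole segments, and initially it includes segment $H$. Suppose that it does so at the start of a round, and fix the splitters. Every class above the one containing $H$ has fingerprint zero. The class containing $H$ has a nonzero fingerprint with probability $1-O(m^{-c})$, by Lemma~\ref{lem:finger}, and in that event it is selected.

Next we bound the probability that an open class is too large. By the choice of splitters, every open class contains fewer than $d$ samples. Order the active terms by segment index, breaking ties in a fixed way. An open class with more than $2\mu/k$ terms contains a run of $\lceil2\mu/k\rceil$ consecutive terms. A fixed run of that length receives at least $2d$ samples in expectation. By the Chernoff bound, it receives fewer than $d$ with probability at most $e^{-d/4}\le m^{-c-1}$. There are at most $2m$ runs, so this failure also has probability $O(m^{-c})$.

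Thus, with probability $1-O(m^{-c})$, we reach Step~3 with an active list $Z$ that consists of whole segments and includes segment $H$. By Lemma~\ref{lem:dom}, both $\val(Z)$ and $\val(Y')$ are $V_HQ^H$ times a factor in $[1/5,9/5]$. Their ratio lies in $[1/9,9]$, so Lemma~\ref{lem:sorted} gives the sign and a leading position of $\val(Y')$. Step~4 is therefore correct.

To round $S$, run this algorithm on the input list. If it reports zero, output zero. Otherwise apply Lemma~\ref{lem:round}, running the algorithm a second time for the required sign. The procedure of that lemma keeps its resource bounds even if it is given a wrong $h$. Using $c+1$ in place of $c$ makes the total error probability at most $N^{-c}$ for large $N$, and bounded $N$ is handled by sorting.

For the lower bounds, take all exponents zero and all mantissas nonnegative, and place one arbitrary bit in each of the $N$ mantissa words, leaving the other bits zero. The rounded sum is nonzero exactly when the OR of these bits is 1, and this can be read from one word of the normalized output. Computing OR with bounded error requires $\Omega(N)$ reads. It also requires $\Omega(\log N)$ time on a randomized PRAM with exclusive writes, regardless of the number of processors, by a theorem of Dietzfelbinger, Kuty{\l}owski and Reischuk~\cite{dkr}.
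\end{proof}

\section{Our Condition-Number Sensitive PRAM Algorithm}
\label{sec:det}

Without randomness, we can still exploit the fact that a bound on $C(X)$ confines the leading position to a window below the largest summand. As in~\cite{ge}, we compute a truncated sum, test whether it is accurate enough, and retry if it is not. The differences are that a window of $K$ positions will cost at most $O(\log K)$ work per term, and that three attempts suffice.

Let $j^*$ be the highest position of a nonzero digit in the input list; if there is none, $S=0$. A \emph{trial of width $K$} computes the column sums at the positions $j^*-K<j\le j^*$ and applies Lemma~\ref{lem:sorted} to them. Let $T$ be their total value and $h$ the integer returned. The trial \emph{succeeds} if $T\ne0$ and $h\ge j^*-K+2$.

\begin{lemma}\label{lem:trial}
If a trial succeeds, then $S\ne0$ and $h$ is a leading position of $S$. A trial of width $K$ succeeds whenever $C(X)\le R^{K-4}$.
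\end{lemma}
\begin{proof}
By~(\ref{eq:short}), $|S-T|\le R^{j^*-K+2}/16$. If the trial succeeds, this is at most $R^h/16\le(5/16)|T|$, and the last part of Lemma~\ref{lem:sorted} applies.

The nonzero digits of one input number have the same sign, so $\sum_i|x_i|\ge R^{j^*}$. If $C(X)\le R^{K-4}$, then $|S|\ge R^{j^*-K+4}$, and hence $|T|\ge R^{j^*-K+4}/2$. Since $|T|\le2R^{h+1}$ and $R\ge64$, it follows that $h\ge j^*-K+2$.
\end{proof}

To compute the column sums, we use the following theorem of Han and Shen~\cite{hs}. For $1\le k\le\log u$, a deterministic EREW PRAM with word length $k\log(U+u)$ sorts $u$ integers from $\{0,\ldots,U-1\}$ in $O(\log u)$ time and $O(u\sqrt{(\log u)/k})$ work. Our algorithm has three stages, and it stops at the first that solves the leading-position problem.

\begin{enumerate}
\item Perform a trial of width $K=4+2^{\lceil\sqrt{\log N}\rceil}$. Divide the input list into groups of $K$ terms, padding with zero terms, and replace each term outside the window by $(0,j^*)$. Encode each term by $j^*-j$ and its index in its group, which gives an integer less than $K^2$. Sort every group separately with $k=\lfloor\log K\rfloor$. The required word length is $O(\log^2K)=O(w)$, and the work is $O(K)$ per group. Segmented sums then give a row of $K$ column sums for each group, and we add the rows. The stage takes $O(\log N)$ time and $O(N)$ work.

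\item Perform a trial of width $K=N+4$. Use the same encoding with the whole list as one group, so that the keys are $O(N^2)$, and sort with $k=1$. The stage takes $O(\log N)$ time and $O(N\sqrt{\log N})$ work.

\item Sort the whole input list by Cole's algorithm and apply Lemma~\ref{lem:sorted}. The stage takes $O(\log N)$ time and $O(N\log N)$ work.
\end{enumerate}
We then output zero or round by the first part of Lemma~\ref{lem:round}.

\begin{theorem}\label{thm:det}
A faithfully rounded sum can be computed deterministically on an EREW PRAM in $O(\log N)$ time and
\[
O\left(N\min\left\{\log N,\ \log\Bigl(2+\frac{\log C(X)}{w}\Bigr)\right\}\right)
\]
work, without knowledge of $C(X)$. The work is $O(N)$ if $\log C(X)\le w\,2^{\sqrt{\log N}}$.
\end{theorem}
\begin{proof}
Correctness follows from Lemmas~\ref{lem:sorted}, \ref{lem:round} and~\ref{lem:trial}. The time is $O(\log N)$ and the work is $O(N\log N)$ in every case. Put $\Lambda=\log(2+(\log C(X))/w)$, and recall that $\log R\ge w$. By Lemma~\ref{lem:trial}, Stage~2 is reached only if $\log C(X)>w\,2^{\sqrt{\log N}}$, in which case $\Lambda\ge\sqrt{\log N}$. Stage~3 is reached only if $\log C(X)>wN$, in which case $\Lambda\ge\log N$. Each stage that is executed thus costs $O(N\Lambda)$ work, and Stage~1 costs $O(N)$.
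\end{proof}

One can also follow Stage~1 by the algorithm of Theorem~\ref{thm:main}. The resulting algorithm for faithful rounding always uses linear work, and it can err only if $\log C(X)>w\,2^{\sqrt{\log N}}$.

\section{An External-Memory Algorithm}
\label{sec:io}

In the external-memory model, data moves in blocks of $B$ words, computation in internal memory is free, and $\mathrm{scan}(N)=O(1+N/B)$. We assume only that internal memory holds a sufficiently large constant number of blocks. Since modular exponentiation now costs nothing, we can dispense with segments and remove one carry at a time.

Draw $O(w^2)$ random integers from $(U,2U]$, where $U=2^{\beta w}$ for a large integer constant $\beta$. Let $q$ be the first prime among them, or $2$ if there is none. This needs $O(1)$ words of memory. Then repeat the following steps until the list $Y$ has at most four terms.

\begin{enumerate}
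\item Find the median $p$ of the positions in $Y$. Linear-time selection does this cache-obliviously in $O(1+|Y|/B)$ I/Os~\cite{demaine}.
\item In one scan, compute the column sum $s_p=\kappa R+\rho$, with $|\rho|\le R/2$ and $|\kappa|\le R/16$. Let $Y^+$ consist of the terms above $p$ together with $(\kappa,p+1)$. Let $Y^-$ consist of the terms below $p$ together with $(\rho,p)$.
\item In one scan, compute the integer $\val(Y^+)/R^{p+1}$ modulo $q$, obtaining each power of $R$ by repeated squaring. If the result is zero, replace $Y$ by $Y^-$. Otherwise replace $Y$ by $Y^+$.
\end{enumerate}
Finally, apply Lemma~\ref{lem:sorted} to the remaining terms.

\begin{theorem}\label{thm:io}
For every constant $c$, the correctly rounded sum can be computed cache-obliviously in $O(\mathrm{scan}(N))$ I/Os, with error probability at most $N^{-c}$.
\end{theorem}
\begin{proof}
Both $Y^+$ and $Y^-$ have at most $|Y|/2+1$ terms. The costs of the iterations therefore decrease geometrically until the list fits in internal memory, and they total $O(\mathrm{scan}(N))$.

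Consider the execution in which Step~3 tests exactly whether $\val(Y^+)=0$. Let $S_0$ be the value of the initial list, and put $D=S_0-\val(Y)$. We claim that at all times either $D=0$, or there is an integer $\lambda$ such that
\[
\val(Y)\ne0,\qquad \mbox{all positions in $Y$ are at least $\lambda$},\qquad |D|\le\tfrac34R^\lambda .
\]
Passing to $Y^-$ changes neither $\val(Y)$ nor $D$ and introduces no new position, so it preserves the claim. When we pass to $Y^+$, its value is nonzero. The old $D$ has magnitude at most $\frac34R^p$, so the new $D$ has magnitude at most
\[
\tfrac34R^p+|\rho|R^p+\tfrac{R}{16}R^p\le\tfrac34R^{p+1}.
\]
The claim thus holds with $\lambda=p+1$. At the end, either $S_0=\val(Y)$, or $\val(Y)$ is a nonzero multiple of $R^\lambda$ and $S_0/\val(Y)\in[1/4,7/4]$. In both cases Lemma~\ref{lem:sorted} solves the leading-position problem.

This exact execution does not depend on $q$, and it tests $O(\log N)$ integers. Positions have $O(w)$ bits, so each of these integers has $2^{O(w)}$ bits. The nonzero ones therefore have $2^{O(w)}$ prime factors in total. If $\beta$ and the number of candidates are large enough, then with probability at least $1-2^{-cw-1}$ some candidate is prime and none is one of these factors. The actual execution then agrees with the exact one.

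It remains to implement Lemma~\ref{lem:round}. In place of its table, we keep one array of $\tau+6$ column sums and add the input numbers to it one by one. If $\tau=O(B)$, the array stays in internal memory. Otherwise each number costs $O(\tau/B)$ I/Os. Splitting the inputs and propagating carries are scans. We solve two leading-position problems in all, so the error probability is at most $2^{-cw}\le N^{-c}$. No step refers to $B$ or to the memory size.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that, up to constant factors, a correctly rounded floating-point sum costs no more time, work or I/Os than an ordinary integer sum, provided that a polynomially small error probability is allowed. Without randomness, faithful rounding takes logarithmic time, and the work is linear for condition numbers up to $2^{w2^{\sqrt{\log N}}}$.

We leave open whether linear work and logarithmic time can be achieved on the EREW PRAM for all inputs with no error. The reduction of Goodrich and Eldawy shows what this would entail. Given two multisets $\{u_i\}$ and $\{v_i\}$ of $n$ words each, put $\gamma=\lceil\log n\rceil+4$. By Lemma~\ref{lem:dom}, the sum $\sum_i(2^{\gamma u_i}-2^{\gamma v_i})$ is zero exactly when the multisets are equal. An error-free version of Theorem~\ref{thm:main} would thus test multiset equality in linear work and logarithmic time without concurrent access. We know of no such algorithm for general $w$, and the closely related problem of deterministic linear-work parallel integer sorting is also still open~\cite{gj}.

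{\raggedright\small
}

\end{document}
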